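# Optimal two-qudit gate counts for high-dimensional quantum computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-qudit gate has $d^4$ real parameters, so an arbitrary unitary on $n$ qudits of dimension $d$ needs at least $d^{2n-4}$ such gates. This article shows that the bound is attained as $d$ grows, including its leading constant. We first synthesize every unitary on $n\ge3$ qudits exactly with $(1+O(d^{-1/2}))d^{2n-4}$ gates and $O(n)$ ancillas, and obtain the corresponding sharp count for state preparation. We then show that diagonal unitaries on $n\ge6$ qudits cost $\Theta(d^{n-4})$ gates, a factor $d^2$ below what permutation and phase gates can achieve. Finally we treat oracles. For fixed $n\ge8$, a $d$-ary function of $n$ digits costs $\Theta(d^{n-4})$ quantum gates with bounded error in the worst case, whereas the classical cost is $\Theta(d^{n-2})$.

## 1 Introduction to qudit gate counts

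A qudit is a quantum system with $d$ levels, and a principal reason to use large $d$ is that circuits become shorter. The review of Wang, Hu, Sanders and Kais [1] quantifies this saving through the synthesis of an arbitrary $n$-qudit unitary. Muthukrishnan and Stroud use $O(n^2d^{2n})$ gates [2], from which the review derives an advantage of $(\log_2d)^2$ over qubits. Luo and Wang lower the count to $6nd^{2n}+nd^n$ [1,3].

Several other constructions exist. Bullock, O'Leary and Brennen prove that $d^{2n-4}$ arbitrary two-qudit gates are necessary and that $O(d^{2n})$ suffice when $d$ is fixed [4]. Zi, Li and Sun reduce the number of ancillas to one [5]. Yang et al. track the dependence on $d$ and obtain $O(d^{2n-1}\log d)$ gates for unitaries, $O(d^{n-1}\log d)$ for states and $O(d^{n-1})$ for diagonal unitaries [6]. Recent work improves the counts for controlled-increment gates [7] and attains the optimal orders of size and depth simultaneously for qubits [8].

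The recursive decompositions of Refs. [9,10] come closest to the lower bound, as they produce exactly $d^{2n-4}$ general two-qudit blocks. These blocks act on the same pair of qudits and must be separated by other operations, which at least doubles the leading term.

We count arbitrary two-qudit gates, as in Ref. [4]. Let $L_{\rm unit}$, $L_{\rm state}$ and $L_{\rm diag}$ be the worst-case numbers of gates for exact synthesis of a unitary, a state and a diagonal unitary on $n$ qudits. Our main result is that, for every $d\ge2$,

$$d^{2n-4}\le L_{\rm unit}\le\bigl(1+O(d^{-1/2})\bigr)d^{2n-4}\qquad(n\ge3),\tag{1}$$

$$2d^{n-4}-d^{-4}\le L_{\rm state}\le\bigl(2+O(d^{-1/2})\bigr)d^{n-4}\qquad(n\ge6),\tag{2}$$

$$d^{n-4}\le L_{\rm diag}\le O\bigl(d^{n-4}+d^{n/2-1}\bigr)\qquad(n\ge3).\tag{3}$$

Implied constants are independent of both $n$ and $d$ unless stated otherwise. The upper bounds use $O(n)$ ancillas, and the lower bounds allow any number.

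Oracles show a similar saving. At fixed gate width, quantum circuits for most Boolean functions need the same order of gates as classical circuits [11]. We find that this changes when $d$ grows, with a quantum advantage of order exactly $d^2$ for fixed $n\ge8$.

The circuit model, the lower bounds and some elementary operations are given in §2. Then §3 constructs a multiplexer that spends asymptotically one gate per branch and derives Eqs. (1) and (2). Diagonal unitaries and oracles are treated in §4. We close in §5 with a summary and open questions.

## 2 Gate counting for qudits

This section collects the preliminaries. The model and the counting argument appear in §2.1, and three operations with cost independent of $d$ appear in §2.2.

### 2.1 Circuit model and lower bounds

We write $[m]=\{0,\dots,m-1\}$ and use $\|\cdot\|$ for the operator norm. A *gate* is any element of $U(d^2)$ acting on any pair of qudits, and a one-qudit gate also counts as one gate. Ancillas are $d$-level qudits that start and end in $|0\rangle$. A circuit $C$ implements $U$ with *error* $\varepsilon$ if $C|\psi\rangle|0\rangle$ is within distance $\varepsilon$ of $(U|\psi\rangle)|0\rangle$ for every state $|\psi\rangle$. Errors at most add under composition.

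The lower bounds follow Ref. [4]. A circuit of $L$ gates touches at most $2L$ ancillas, so it has finitely many possible wirings. For each wiring, the implemented operation depends smoothly on $Ld^4$ real parameters. By Sard's theorem, these circuits can cover a manifold of dimension $P$ only if $Ld^4\ge P$. Taking $P=d^{2n}$, $2d^n-1$ and $d^n$ gives the left sides of Eqs. (1)–(3).

A gate that only permutes basis states and attaches phases has $d^2$ continuous parameters. Circuits of such gates, which include the diagonal circuits of Ref. [6], therefore need at least $d^{n-2}$ gates for a general diagonal unitary.

### 2.2 Elementary qudit operations

#### 2.2.1 Conditioning on a flag

*Any gate can be conditioned on a third qudit, called a flag, being in $|1\rangle$, using $O(1)$ gates and $O(1)$ ancillas.*

To see this, let $Q|x,y\rangle=\mathrm e^{\mathrm i\pi xy/d}|x,y\rangle$, and let the gate $K$ send $y$ to $d-1-y$ when the flag is 1. The product $KQ^\dagger KQ$ is the identity unless the flag is 1, in which case it applies the phase

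$$\mathrm e^{2\pi\mathrm ixy/d}\,\mathrm e^{-\mathrm i\pi x(d-1)/d}.$$

One gate on the flag and $x$ removes the second factor. Fourier transforms on $y$ then give the conditioned additions $y\mapsto y\pm x \bmod d$. Three additions and a negation give a conditioned SWAP, through

$$(x,y)\mapsto(x,x+y)\mapsto(-y,x+y)\mapsto(-y,x)\mapsto(y,x).$$

For a general gate $G$ we use Kitaev's eigenvector method [12]. Prepare an eigenvector of $G$ on two ancillas and conditionally swap them with the target pair. Apply $G$ to the ancillas, then undo the swap and the preparation. If the flag is not 1, the only effect is a known eigenphase, which one gate on the flag removes. Iterating the construction conditions a gate on any bounded number of flags.

#### 2.2.2 Division

*For $2\le B\le d$, a register of $\ell$ digits holding $x$ and one ancilla can be mapped to $\lfloor x/B\rfloor$ and $x\bmod B$ with $\ell$ gates.*

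Long division acts on the running remainder $\rho$ and each digit $u$ in turn, according to $\rho d+u=u'B+\rho'$. The map $(\rho,u)\mapsto(\rho',u')$ permutes $[B]\times[d]$, so it extends to a gate.

#### 2.2.3 Scanning an address

*Let a register of $\ell$ digits hold $x$. A flag can be made to indicate $x=p$ for $J$ consecutive values of $p$ in turn, and then be cleared, with $O(J+\ell)$ gates and $O(\ell)$ ancillas.*

This is unary iteration [13]. Keep one flag for each $j\le\ell$, indicating that the leading $j$ digits of $x$ and $p$ agree. Each flag is computed from the preceding one and one digit with $O(1)$ gates. When $p$ advances, only the flags belonging to changed digits are erased and recomputed. The total number of digit changes is at most $\sum_{j<\ell}(J/d^j+1)\le2J+\ell$.

The same chain of flags, used to hold carries, increments the register modulo $d^\ell$ with $O(\ell)$ gates.

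## 3 Synthesis of arbitrary qudit unitaries

To attain Eq. (1), almost every gate must contribute almost $d^4$ parameters, so almost no gates can be spent on control. In §3.1 we make the same gates carry both the data and the control. A matching matrix factorization is given in §3.2, the gates are counted in §3.3, and states are treated in §3.4.

### 3.1 Multi-value-controlled two-qudit gate

Let $d\ge4$ and set

$$r=\lfloor\sqrt d/2\rfloor,\qquad D=d-r-1\ge d/2.\tag{4}$$

We call the levels in $[D]$ *data levels*. The other levels are called *tokens* and are denoted $\tau_0,\dots,\tau_r$. Spare levels have been used before to shield a state from a gate [14,15]. Here they determine when the data meet a gate.

Given $W_1,\dots,W_g\in U(D^2)$ with $g\le r$, and $W_0=I$, we show that *$g+2$ gates implement*

$$|a\rangle|\tau_j\rangle|b\rangle\mapsto\sum_{a',b'}\langle a',b'|W_j|a,b\rangle\,|a'\rangle|\tau_j\rangle|b'\rangle\qquad(a,b\in[D],\ 0\le j\le g).\tag{5}$$

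We apply gates $G_0,\dots,G_{g+1}$ in this order. The gate $G_t$ acts on the left and middle qudits for even $t$, and on the middle and right qudits for odd $t$. It is defined by three rules.

1. If both qudits are in data levels and $1\le t\le g$, it applies $W_t$, with the qudits read from left to right.
2. If one qudit is in a data level and the other holds $\tau_j$, where $1\le j\le g$ and $j=t\pm1$, it exchanges the two qudits.
3. On all other basis states it is the identity.

The rules concern orthogonal invariant subspaces, so $G_t$ is unitary.

Suppose that the middle qudit holds $\tau_j$ with $j\ge1$. The gates before $G_{j-1}$ do nothing. The gate $G_{j-1}$ moves the token to one end and leaves the two data values adjacent and in their original order. They now occupy the pair on which $G_j$ acts, so they receive $W_j$. The gate $G_{j+1}$ returns the token to the middle, and all later gates do nothing. The token $\tau_0$ never moves, and every gate acts trivially on that branch. This proves Eq. (5).

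We next attach a long address. Let $k$ be a register of $n$ digits and $c$ a qudit holding a bit. A *multiplexer with $J$ branches* applies a prescribed $W_k\in U(D^2)$ to $(a,b)$ when $c$ has a prescribed value and $k$ lies in a prescribed interval of length $J$. Otherwise it does nothing.

Cut the interval into batches of at most $r$ addresses that differ only in their last digit. At most $J/r+J/d+2$ batches are needed. Put an ancilla in $\tau_0$, and scan the other digits of $k$ by §2.2.3 at a total cost of $O(J/d+n)$.

For each batch, consider the gate on the last digit and the ancilla that exchanges $\tau_0$ with $\tau_j$ when this digit belongs to the $j$th address of the batch. Apply this gate conditioned on $c$ and on the scanning flag, run Eq. (5), and undo the exchange. A batch of size $g$ takes $g+O(1)$ gates. The whole multiplexer therefore costs

$$J+O(J/r+n).\tag{6}$$

### 3.2 Block elimination

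The elementary factor is taken from the block-ZXZ decomposition [16]. For unitaries $B$ and $C$ define

$$E(B,C)=H\begin{pmatrix}I&0\\0&B\end{pmatrix}H\begin{pmatrix}I&0\\0&C\end{pmatrix},\qquad H=\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}.\tag{7}$$

*For any square matrices $X,Y$ of equal size, some $E(B,C)$ annihilates the lower block of $\binom XY$.* Indeed, the resulting lower block is $\frac12[(I-B)X+(I+B)CY]$. If $X$ is invertible, take a polar decomposition $YX^{-1}=W^\dagger P$ with $W$ unitary and $P$ Hermitian. The block vanishes for the unitaries

$$C=\mathrm iW,\qquad B=(I+\mathrm iP)(I-\mathrm iP)^{-1}.$$

For singular $X$, approximate $X$ by invertible matrices and pass to a convergent subsequence of $(B,C)$.

Now let $V$ be an isometry with $R$ block rows and $S\le R$ block columns, all blocks being $D^2\times D^2$. We eliminate as in the Reck scheme and its block version [17,18]. For $j=0,\dots,S-1$, and then for $i=R-1,\dots,j+1$, apply a factor (7) to block rows $i-1,i$ to annihilate block $(i,j)$. Earlier zeros are preserved, because both rows already vanish in the earlier columns.

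The result is a block upper-triangular isometry. Orthonormality of its columns forces it to consist of $S$ unitary diagonal blocks and zeros elsewhere. Hence $V$ is a block-diagonal unitary followed by the inverses of the factors. The number of elements of $U(D^2)$ that occur is

$$S+2\sum_{j=0}^{S-1}(R-1-j)=S(2R-S).\tag{8}$$

We arrange the factors in layers by the schedule of Sameh and Kuck [19], assigning factor $(i,j)$ to time $R-1-i+2j$. If $(i,j)$ precedes $(i',j')$ and the two share a row, then $|i-i'|\le1$ and their times differ by

$$(i-i')+2(j'-j)\ge1.$$

The product is therefore unchanged. There are fewer than $2R$ layers, and in each layer the indices $i$ form an arithmetic progression with difference 2.

### 3.3 Gate count

We prove a statement slightly more general than Eq. (1). *For $m\ge3$ and $n\in\{m,m+1\}$, every isometry from $m$ to $n$ qudits has an exact circuit with at most*

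$$\bigl(1+O(d^{-1/2})\bigr)\bigl(2d^{n+m-4}-d^{2m-4}\bigr)\tag{9}$$

*gates.* For $d=2,3$ it suffices to extend the isometry to a unitary and use the known circuits with $O(d^{2n})$ gates and $O(n)$ ancillas [4,9]. For $d\ge4$ the proof has three steps.

The first step is a change of base. Three divisions, costing $3n$ gates, rewrite the label $x\in[d^n]$ as

$$x=(2k+c)D^2+aD+b,\qquad a,b\in[D],\ c\in[2].$$

The block index is $2k+c$. Set $R=\lceil d^n/D^2\rceil$ and $S=\lceil d^m/D^2\rceil$. Extend the target to an isometry with $R\times S$ blocks by appending zero rows and then orthonormal columns. On the original inputs the extension agrees with the target, so the divisions can be undone at the end.

The second step implements one layer of §3.2. If its indices $i$ are odd, the paired rows are $(2k,2k+1)$ with $k$ in an interval. By Eq. (7), the layer consists of two multiplexers and two Hadamard gates on the bit $c$. The Hadamard gates cancel for $k$ outside the interval. If the indices are even, we conjugate by the cyclic increment of $2k+c$, which costs $O(n)$ gates. The block-diagonal unitary takes two further multiplexers, one for each value of $c$.

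The third step adds the costs. There are $O(R)$ multiplexers, whose total number of branches is given by Eq. (8). By Eq. (6), the circuit has at most

$$S(2R-S)\bigl(1+O(1/r)\bigr)+O(nR)\tag{10}$$

gates. Equation (4) gives $R=d^{n-2}(1+O(d^{-1/2}))$ and $S=d^{m-2}(1+O(d^{-1/2}))$. Since $2R-S\ge R$, the relative size of the last term in Eq. (10) is $O(n/S)$, and

$$n/S\le(m+1)/d^{m-2}\le4/d.$$

This proves Eq. (9), and the case $m=n$ is Eq. (1). The same $O(n)$ ancillas serve for all layers.

### 3.4 State preparation

We use the Schmidt decomposition as in Ref. [20]. For $n\ge6$, let $m=\lfloor n/2\rfloor$ and write the state as $\sum_{x\in[d^m]}\lambda_x|u_x\rangle|v_x\rangle$, with $|u_x\rangle$ on $m$ qudits.

First prepare $\sum_x\lambda_x|x\rangle$ digit by digit. For each value of the first $j-2$ digits, preparing digit $j$ takes one gate on digits $j-1$ and $j$. Scanning and conditioning give a total cost of $O(d^{m-2}+m^2)=O(d^{n-5})$.

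Next copy $x$ with $m$ additions, and apply Eq. (9) to the maps $|x\rangle\mapsto|u_x\rangle$ and $|x\rangle\mapsto|v_x\rangle$. Their leading costs are $d^{n-4}$ each for even $n$. For odd $n$ they are $d^{n-5}$ and $2d^{n-4}-d^{n-5}$. Both cases give Eq. (2).

## 4 Diagonal gates and oracles using qudits

By §2.1, a circuit with $O(d^{n-4})$ gates for a general diagonal unitary cannot rely on permutation and phase gates alone. We store the phases in the entries of dense matrices instead. In §4.1 a bounded number of gates applies $d^4$ small phases exactly, and §4.2 writes arbitrary phases as sums of small ones. Diagonal unitaries follow in §4.3 and oracles in §4.4.

### 4.1 Reading matrix entries as phases

The tools here are linear combinations of unitaries and oblivious amplitude amplification [21]. Related conversions of amplitudes into phases appear in Refs. [8,22].

Call a function $z$ of the basis label $x$ *readable* if a circuit of $O(1)$ gates implements $\sum_x|x\rangle\langle x|\otimes A_x$, where $A_x$ is a unitary on $O(1)$ work qudits and $\langle0|A_x|0\rangle=z(x)$. The following functions are readable.

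1. **A function of one qudit with $|z|\le1$.** One controlled rotation of a work qudit suffices.
2. **A product of two readable functions.** Run the circuits on separate work qudits.
3. **A convex combination of two readable functions.** Prepare a work flag in $\sqrt p|0\rangle+\sqrt{1-p}|1\rangle$, condition the two circuits on its two values, and undo the preparation.
4. **The entry $X_{ab}$ of a $d^2\times d^2$ matrix with $\|X\|\le1$, where $a$ and $b$ are pairs of digits of $x$.** For unitary $X$, add $b$ into two work qudits, apply $X$, and subtract $a$. In general, write the singular values as $\cos\alpha_j=(\mathrm e^{\mathrm i\alpha_j}+\mathrm e^{-\mathrm i\alpha_j})/2$. This expresses $X$ as the average of two unitaries. The pairs $a$ and $b$ may share a digit.

These rules will be applied only a bounded number of times.

*If $z$ is readable and $|2z(x)-\mathrm e^{\mathrm i\varphi(x)}|\le\delta$ for all $x$, then $O(1)$ gates implement $\operatorname{diag}(\mathrm e^{\mathrm i\varphi(x)})$ with error $4\delta$.* To prove this, let $\Lambda=2|0\rangle\langle0|-I$ on the work qudits, which costs $O(1)$ gates by §2.2. Direct expansion gives

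$$-A_x\Lambda A_x^\dagger\Lambda A_x|0\rangle=2z(x)|0\rangle+\bigl(1-4|z(x)|^2\bigr)A_x|0\rangle.\tag{11}$$

The first term is within $\delta$ of $\mathrm e^{\mathrm i\varphi(x)}|0\rangle$, and the second has norm at most $3\delta$. The circuit preserves $x$, so the same bound holds for superpositions.

One consequence is exact. *For every real $d^2\times d^2$ matrix $\theta$ with $\|\theta\|\le1/2$, the operation*

$$|x\rangle\mapsto\mathrm e^{\mathrm i\theta_{ab}}|x\rangle\tag{12}$$

*costs $O(1)$ gates.* Indeed, set $X_{ab}=\mathrm e^{\mathrm i\theta_{ab}}-1$. The entrywise product satisfies Schur's inequality $\|A\circ B\|\le\|A\|\|B\|$ [23], so the exponential series gives $\|X\|\le\mathrm e^{1/2}-1<1$. Thus $z=(1+X_{ab})/2$ is readable, and Eq. (11) applies with $\delta=0$.

### 4.2 Spreading the phases

Let $\varphi$ be any real function on $[T]\times[M]\times[M]$, and let $q\ge T$ be a power of two. For $s\in[q]$ put $h_s(t)=(-1)^{s\cdot t}$, with the inner product of binary expansions. We show that *there are real $M\times M$ matrices $\theta_s$ such that*

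$$\sum_{s\in[q]}h_s(t)\,\theta_s(a,b)\equiv\varphi(t,a,b)\pmod{2\pi},\tag{13}$$

$$\|\theta_s\|\le\frac{22}q\sqrt{T(M+\ln q)},\qquad|\theta_s(a,b)|\le\frac5q\sqrt{T\ln(4qM^2)}.\tag{14}$$

Walsh expansions are standard in diagonal synthesis [24]. The bounds (14) come from the freedom to shift each phase by $2\pi$.

Take $0\le\varphi<2\pi$. Independently for each $(t,a,b)$, set $\Phi=\varphi-2\pi$ with probability $\varphi/2\pi$, and $\Phi=\varphi$ otherwise. Each $\Phi$ has mean zero and lies in an interval of length $2\pi$. Define

$$\theta_s(a,b)=\frac1q\sum_{t\in[T]}h_s(t)\,\Phi(t,a,b).$$

Orthogonality of the Walsh functions gives Eq. (13) for every outcome.

For real unit vectors $u,v$, the quantity $u^{\mathsf T}\theta_sv$ is a linear combination of the variables $\Phi$ whose squared coefficients sum to $T/q^2$. Hoeffding's inequality gives

$$\Pr\bigl[|u^{\mathsf T}\theta_sv|>\eta\bigr]\le2\exp\Bigl(-\frac{\eta^2q^2}{2\pi^2T}\Bigr).\tag{15}$$

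The unit sphere of $\mathbb R^M$ has a $1/4$-net of at most $9^M$ points, and $\|\theta_s\|$ is at most twice the maximum of $|u^{\mathsf T}\theta_sv|$ over pairs of net points [25]. Taking $\eta=11\sqrt{T(M+\ln q)}/q$, the first bound in Eq. (14) fails for some $s$ with probability at most

$$2q\cdot81^M\,\mathrm e^{-6(M+\ln q)}<1/2.$$

Applying Eq. (15) to the $qM^2$ individual entries shows that the second bound also fails with probability less than $1/2$. Some outcome therefore satisfies both. We fix this outcome, so the circuits below involve no randomness.

### 4.3 Qudit diagonal gates

Let $n\ge4$ and write $x=(t,a,b)$, where $a$ and $b$ have two digits each. Thus $M=d^2$ and $T=d^{n-4}$. Choose the least power of two with

$$q\ge2^{12}\bigl(T+\sqrt{TM}\bigr).\tag{16}$$

Then $T(M+\ln q)/q^2\le2^{-11}$, and Eq. (14) gives $\|\theta_s\|\le1/2$.

First convert $t$ to base $2^{\lfloor\log_2d\rfloor}$. This base is at least $\sqrt d$, so at most $2n$ divisions and $O(n^2)$ gates are needed. Each bit of $t$ is then a function of a single qudit.

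Now run through $s\in[q]$ in a cyclic Gray code starting at zero, keeping $s\cdot t\bmod2$ in a flag. Successive values of $s$ differ in one bit, so each update of the flag takes at most one gate. For each $s$, apply Eq. (12) with $\theta_s$ or $-\theta_s$ according to the flag. By Eq. (13), the accumulated phase is exactly $\mathrm e^{\mathrm i\varphi(x)}$. Finally undo the conversion. The cost is

$$O(q+n^2)=O\bigl(d^{n-4}+d^{n/2-1}\bigr).$$

For $n=3$, apply §4.2 with $T=q=1$ and $M=d$, separately for each value of $x_3$. This gives $d\times d$ matrices of phase representatives, each of norm at most $22\sqrt d$. Their direct sum $\Theta$, indexed by $a=(x_1,x_3)$ and $b=(x_2,x_3)$, obeys the same bound. With $g=\lceil44\sqrt d\rceil$, we apply Eq. (12) $g$ times to $\Theta/g$. This completes the proof of Eq. (3).

### 4.4 Qudit oracles

The qudit Deutsch–Jozsa and Bernstein–Vazirani algorithms [1] access a function $f:[d]^n\to[d]$ through

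$$O_f|x\rangle|y\rangle=|x\rangle|y+f(x)\bmod d\rangle.$$

We show that *for $n\ge8$, every $O_f$ can be implemented with error at most $d^{-n}$ by $O(d^{n-4})$ gates.* After a Fourier transform on $y$, the task is to apply the phase $\mathrm e^{\mathrm iy\varphi(x)}$ with $\varphi=2\pi f/d$. Using Eq. (3) on $n+1$ qudits would lose a factor $d$, so we use the same matrices for all $y$.

Take $q$ and $\theta_s$ for $\varphi$ as in §4.3. Since $y$ is an integer, Eq. (13) shows that it suffices to apply, for each $s$, the phase $\mathrm e^{\mathrm iu}$ with $u=y\,h_s(t)\theta_s(a,b)$. We have $d^4\le T\le2^{-12}q$, so Eq. (14) yields

$$\|d\theta_s\|^2\le484\Bigl(2^{-24}+2^{-18}\frac{\ln q}{\sqrt q}\Bigr)\le\frac14,\qquad|u|\le5\cdot2^{-9}q^{-1/4}\sqrt{2\ln q}\le q^{-1/8}.\tag{17}$$

Hence

$$2\mathrm iu=h_s(t)\cdot\frac{\mathrm iy}{d}\cdot2d\,\theta_s(a,b)$$

is a product of three readable functions, the first being read from the flag of §4.3. The function

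$$z=\sum_{j=0}^{23}\frac{(2\mathrm iu)^j}{2^{j+1}j!}$$

is also readable, because its positive coefficients sum to less than one and the remaining weight can be given to the zero function. Taylor's theorem gives $|2z-\mathrm e^{\mathrm iu}|\le q^{-3}/24!$. By §4.1, the $q$ steps take $O(q)=O(d^{n-4})$ gates and have total error at most $q^{-2}\le d^{-n}$.

For the lower bound, suppose that $L\le d^n$ gates suffice for every $f$ with error $1/4$. By the usual volume argument, $U(d^2)$ has an operator-norm net of radius $1/(4L)$ with at most $(1+8L)^{2d^4}$ elements. Rounding every gate to this net leaves an error of at most $1/2$. Different oracles are at distance at least $\sqrt2$, so their rounded circuits differ. Counting gates and wirings gives

$$d^{d^n}\le\bigl[(n+1+2L)^2(1+8L)^{2d^4}\bigr]^L,$$

and hence $L=\Omega(d^{n-4}/n)$.

Compare classical circuits whose gates are arbitrary maps $[d]^2\to[d]$. Each gate has at most $d^{d^2}(n+L)^2$ choices, so the same count gives $L=\Omega(d^n/(d^2+n))$. Conversely, $O(d^{n-2})$ classical gates suffice. One uses a gate on the last two digits for each value of the other digits, followed by a selection tree. For every fixed $n\ge8$, the worst-case costs are therefore

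$$\Theta(d^{n-4})\ \text{quantum gates}\qquad\text{and}\qquad\Theta(d^{n-2})\ \text{classical gates}.\tag{18}$$

## 5 Summary and future outlook

### 5.1 Summary of the qudit advantage in gate count

For a Hilbert space of dimension $N=d^n$ with $n\ge3$, an arbitrary unitary costs $(1+o(1))N^2/d^4$ two-qudit gates as $d\to\infty$. Qubits need $\Theta(N^2)$ gates [9]. The advantage in this model is thus of order $d^4$, in place of the factor $(\log_2d)^2$ discussed in Ref. [1]. State preparation also meets its parameter count to leading order, and diagonal unitaries meet theirs within a constant factor for $n\ge6$. Oracles in addition gain a factor $d^2$ over classical $d$-ary logic.

These statements count general two-qudit gates. They do not reduce the number of few-parameter primitives, such as those of Ref. [3], of which order $d^{2n}$ remain necessary for an arbitrary unitary.

### 5.2 Future outlook

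Our circuits use $O(n)$ ancillas, and we do not know whether three-qudit unitaries admit $(1+o(1))d^2$ gates without them. The relative error $O(d^{-1/2})$ comes from balancing the number of tokens against the batch length and may not be optimal.

Equation (3) also leaves a gap for $n=3,4,5$. On three qudits it gives $O(\sqrt d)$ gates for any diagonal unitary, whereas parameter counting does not exclude a constant number. Closing this gap would determine how far a phase depending on three $d$-ary variables can be built from quantum operations on two.
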